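# Super-Exponential Chaos in the Ant-Lion Map without the Uniform Distribution Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ant-lion map $x\mapsto x+Ax\sin(\pi/x)$ has been assigned the Lyapunov pair $(n^2,\gamma/2)$ under the hypothesis that its phases $\pi/x_n$ are independent and uniformly distributed. Here, we remove this hypothesis and determine when its prediction holds. For every $A\in(0,1)$, on a set having full density at the origin, the phases converge exponentially fast to an independent uniform sequence. This gives the $n^2$ law and its Gaussian fluctuations. For almost every $A$, that set is the whole basin of the origin, up to measure zero, and the ensemble trapped near the origin has the predicted Lyapunov pair. For a residual set of $A$, infinitely many sinks accumulate at the origin, and the prediction fails for the unconditioned ensemble.

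## I. INTRODUCTION

Statistical descriptions of deterministic motion often begin by replacing a rapidly varying phase with a random variable. This is plausible when the motion is strongly unstable, and instability is usually measured by the Lyapunov exponent. To cover non-exponential separation of orbits, Akimoto, Nakagawa, Shinkai and Aizawa [1] introduced the Lyapunov pair. It records both the growth sequence of the mean logarithmic separation and its coefficient.

Their one example of super-exponential chaos with a finite coefficient is the ant-lion map of Nakagawa and Aizawa [2]. Its pair $(n^2,\gamma/2)$ was obtained by treating the phases as independent uniform variables. This assumption is called the uniform distribution hypothesis. Its mathematical justification was left open in Ref. [3], and it is still assumed in recent work on infinite-modal maps [4]. The difficulty is that infinitely many critical points accumulate at the origin. An orbit passing close to one of them can lose all the expansion it has gained.

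Rigorous results exist for related systems. For maps oscillating like $\sin(\beta\ln(1/x))$, exponential chaos is known for a positive measure set of parameters [5,6]. Models of Fermi acceleration have been compared with random walks [7,8], and limit theorems hold for compositions of increasingly unstable standard maps [9]. These last three works use area preservation to control visits to the critical region. That tool is unavailable for the ant-lion map.

In this paper, we prove the hypothesis on a large set of initial points for every parameter (Theorem 1). Our main result is that it holds on the entire basin of the origin for almost every parameter (Theorem 2). We also show that the prediction of Ref. [1] is false in general without conditioning the ensemble (Theorem 3). We borrow the bound periods of Benedicks and Carleson [10], distortion sums in the manner of Tsujii [11], and a category argument like that of Newhouse [12].

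## II. DYNAMICAL INSTABILITY IN THE ANT-LION MAP

Let $T(x)=x+Ax\sin(\pi/x)$ on $(0,1]$, with $0<A<1$. Put
$$x_n=T^n(x),\qquad S_n(x)=\ln|(T^n)'(x)|.$$
Following Ref. [1], an initial ensemble has the Lyapunov pair $(n^2,\Lambda)$ if $\langle S_n\rangle/n^2\to\Lambda\in(0,\infty)$. Since $|T'(x)|\le6/x$ and $x_j\ge(1-A)^jx$,
$$S_n(x)\le Cn^2+n\ln(1/x).\tag{1}$$

For $U$ uniform on $[0,2\pi)$, let $\gamma$ and $\sigma^2$ be the mean and variance of $-\ln(1+A\sin U)$. With $\beta=(1-\sqrt{1-A^2})/A$, the Fourier series of $\ln|1+\beta e^{iu}|^2$ gives
$$\gamma=\ln\frac{2}{1+\sqrt{1-A^2}},\qquad \sigma^2=2\sum_{m\ge1}\frac{\beta^{2m}}{m^2}.$$

In the coordinate $y=\pi/x$, the map becomes
$$F(y)=\frac{y}{1+A\sin y},$$
and $S_n=\ln|(F^n)'(y)|+O(n)$. We identify sets in the two coordinates and write $|E|$ for Lebesgue measure. The parameter ranges over a compact interval $\mathcal A\subset(0,1)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\mathcal A$ and on quantities declared fixed.

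Set
$$\phi(y)=\frac{F'(y)}y=\frac1{y(1+A\sin y)}-\frac{A\cos y}{(1+A\sin y)^2},\qquad d(y)=|\phi(y)|.$$
We have $F(y)\asymp y$, and the derivatives of $F$ in $(A,y)$ up to second order are $O(y)$. The functions $\phi$ and $\partial_AF/y$ are bounded and Lipschitz in $(A,y)$. There is $Y_*$ such that the following hold for $y\ge Y_*/2$:

- The critical points are $c_k=k\pi/2+O(1/k)$ with $k$ odd, and $dc_k/dA=O(1)$.
- Near these points $|\partial_y\phi|\asymp1$, and everywhere $d(y)$ is comparable to the distance to the nearest $c_k$.
- Near $c_k$ we have $|F(y)-F(c_k)|\asymp y\,d(y)^2$.

Along an orbit $y_j=F^j(y)$, put $d_j=d(y_j)$ and
$$D_n=|(F^n)'(y)|=\prod_{j<n}y_jd_j,\qquad \Theta_n=1+\sum_{j<n}\frac{D_j}{d_j},$$
$$r_n=\frac{D_n}{\Theta_n},\qquad s_n=\frac{D_n}{\Theta_{n+1}},\qquad \omega_n=\frac{\min(r_n,1)}{d_n}.$$
A neighborhood of $y$ of size about $1/\Theta_n$ is mapped by $F^n$, with bounded distortion, onto one of size about $r_n$. Thus a large $\omega_n$ signals an unusually close approach to a critical point. The definitions give
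$$\frac1{s_n}=\frac1{r_n}+\frac1{d_n},\qquad r_{n+1}=y_nd_ns_n,\qquad \Theta_{n+1}=\Theta_n\Big(1+\frac{r_n}{d_n}\Big),\tag{2}$$
and hence
$$\frac{\min(r_n,1)}{1+\omega_n}\le s_n\le d_n.\tag{3}$$

## III. DIFFERENT TYPES OF PARAMETERS

### A. Every parameter

**Theorem 1.** *For every $A\in(0,1)$ there is a measurable set $G\subset(0,1]$, with $|(0,\epsilon)\setminus G|=O(\epsilon^{4/3})$, having the following property. Let $x$ have any probability density carried by $G$. On an enlarged probability space there are independent uniform variables $U_j$ such that, almost surely,*
$$\pi/x_j-U_j\to0\pmod{2\pi}\quad\text{exponentially fast.}\tag{4}$$
*With $\xi_j=-\ln(1+A\sin U_j)$ and finite random variables $Z_0,Z_1,Z_2$,*
$$\ln(1/x_n)=\sum_{j<n}\xi_j+Z_0+o(1),$$
$$S_n=\sum_{j<n}(n-1-j)\xi_j+\sum_{j<n}\ln|A\cos U_j|+Z_1n+Z_2+o(1).\tag{5}$$
*In particular, $x_n\to0$ and $S_n/n^2\to\gamma/2$ almost surely. Moreover,*
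$$\frac{S_n-\gamma n^2/2}{n^{3/2}}\Rightarrow N\Big(0,\frac{\sigma^2}3\Big),\qquad \limsup_n\frac{S_n-\gamma n^2/2}{\sqrt{2n^3\ln\ln n}}=\frac\sigma{\sqrt3}\quad\text{a.s.}$$

*Proof.* **One step.** Cut each period $Q_l=[2\pi l,2\pi(l+1))$ into equal cells of length $h\asymp l^{-1/2}$. Let $y$ be uniform on $Q_l$. Given $y$, let $y^*$ be uniform on the period containing $F(y)$. We claim that the laws of $(\mathrm{cell}(y),F(y))$ and $(\mathrm{cell}(y),y^*)$ differ by $O(l^{-1/3})$ in total variation.

Cells meeting $\{d\le l^{-1/3}\}$ have total probability $O(l^{-1/3})$. On any other cell, $F'$ varies by a factor $1+O(h/d)$, and the image has length $\gtrsim ldh$. The two end periods of the image therefore carry conditional probability $O(1/(ldh))=O(h/d)$. On each remaining period the density is constant up to a factor $1+O(h/d)$. The average of $h/d$ over these cells is $O(h\ln l)$, which proves the claim.

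**Many steps.** Take independent uniform $U_j$ and define a Markov chain as follows. Let $l_0=l$, let $\tilde y_j=2\pi l_j+U_j$, and let $Q_{l_{j+1}}$ be the period containing $F(\tilde y_j)$. Then
$$l_{j+1}=\frac{l_j}{1+A\sin U_j}+O(1).$$
Jensen's inequality gives $E(1+A\sin U)^{1/3}<1$. Hence, for any fixed large $l_*$, there is $\lambda<1$ such that
$$E[l_{j+1}^{-1/3}\mid l_j]\le\lambda\, l_j^{-1/3}\qquad(l_j\ge l_*).$$
Let $\tau$ be the first time at which $l_j<l_*$. Then
$$E[l_j^{-1/3};\tau\ge j]\le\lambda^jl^{-1/3}.\tag{6}$$
It follows that $P(\tau<\infty)\lesssim l^{-1/3}$, and that $l_j$ grows at least exponentially, almost surely, on $\{\tau=\infty\}$.

Record the cells visited by a trajectory until it first enters a period of index below $l_*$. Consider the process that follows the chain up to time $j$ and is then iterated by $F$. By the one-step claim, replacing $j$ with $j+1$ changes the law of its record by $O(E[l_j^{-1/3};\tau>j])$. Summing and using (6), the records of the true orbit and of the chain differ by $O(l^{-1/3})$ in total variation.

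We can therefore couple a uniform $y\in Q_l$ with $(U_j)$ so that, outside an event of probability $O(l^{-1/3})$, we have $\tau=\infty$ and $y_j,\tilde y_j$ share a cell for all $j$. Outside that event, (4) holds.

**The set $G$.** Call a finite absolutely continuous measure $\nu$ *shadowed* if it is the first marginal of a measure on pairs $(y,(U_j))$ with two properties: (4) holds almost everywhere, and the second marginal is absolutely continuous with respect to the independent uniform law $\mathbf P$.

This class is closed under countable sums of finite total mass and under multiplication by integrable densities. By exhaustion there is a set $G$ such that $\nu$ is shadowed exactly when it is carried by $G$. If $F_*\nu$ is shadowed, then so is $\nu$, as we see by prefixing an independent $U_0$. Thus $F^{-1}G\subset G$ up to a null set. The coupling above gives
$$\big|Q_l\setminus\{y\in G: y_j\ge2\pi l_*\text{ for all }j\}\big|\lesssim l^{-1/3}.\tag{7}$$
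Summing with the weight $|dx|=\pi\,dy/y^2$ gives the bound $O(\epsilon^{4/3})$.

For a shadowed probability measure, the second marginal agrees with $\mathbf P$ on tail events, by Kolmogorov's zero-one law. Goldstein's theorem [13] states that two random sequences whose laws agree on tail events can be coupled to coincide from some finite time on. We may therefore take $(U_j)$ to have exactly the law $\mathbf P$.

**The expansions.** Summing $\ln(x_{j+1}/x_j)=\ln(1+A\sin y_j)$ gives the formula for $\ln(1/x_n)$, with an exponentially small remainder. By Borel–Cantelli, $|\cos U_j|\ge j^{-2}$ eventually. Since $T'(x_j)=1+A\sin y_j-Ay_j\cos y_j$, the difference
$$\ln|T'(x_j)|-\ln y_j-\ln|A\cos U_j|$$
is exponentially small. Summation gives (5).

All terms of (5) after the first are $O(n)$ almost surely. The limit laws follow by applying the strong law, the Lindeberg theorem and Strassen's law of the iterated logarithm [14] to the first term. ∎

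### B. Almost every parameter

Theorem 1 does not exclude a positive measure of orbits that keep returning very close to critical points. The next result excludes them.

**Theorem 2.** *For Lebesgue almost every $A\in(0,1)$ there is $x_*>0$ with the following properties.*

*(i) Almost every point whose orbit eventually stays in $(0,x_*)$ belongs to $G$. Hence $G$ is the whole basin of the origin, up to a null set, and no attracting cycle lies in $(0,x_*)$.*

*(ii) The trapped set $X=\{x:x_n<x_*\text{ for all }n\ge0\}$ satisfies $|(0,\epsilon)\setminus X|=O(\epsilon^{4/3})$, and*
$$\int_X\Big|\frac{S_n}{n^2}-\frac\gamma2\Big|\,dx\to0.$$
*Thus every bounded initial density that gives $X$ positive mass has, after conditioning on $X$, the Lyapunov pair $(n^2,\gamma/2)$.*

The proof uses two ingredients. The first, proved in Appendix A, holds for every parameter. For a bounded interval $J$ and $t\ge1$, counting only points with $y_n\ge Y_*$,
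$$|\{y\in J:\omega_n\ge t\}|\lesssim\frac{|J|+1}t,\tag{8}$$
$$\sum_n|\{y\in J:2^i\le\Theta_n<2^{i+1},\ \omega_n\ge t\}|\lesssim\frac{|J|+2^{-i}}t.\tag{9}$$
The second is proved in Appendices B and C.

**Proposition.** *Let $N=10^6$. There is $C_0\ge1$, depending only on $\mathcal A$, such that the following holds for almost every $A\in\mathcal A$ and every sufficiently large critical point $Y_0$. Suppose an orbit stays above $Y_0$ and avoids the critical points. Then its time axis splits into finite blocks, each beginning with one to three "free" times, and:*

*(a) over each block, $D$ grows by a factor of at least $Y_0^{1/200}$;*

*(b) within each block, $\Theta$ grows by a factor of at most $C_0$ after the free times;*

*(c) $s_n\ge\max(8C_0,\omega_0,\dots,\omega_n)^{-N}$ for all $n$.*

*Proof of Theorem 2.* Take $x_*=\pi/Y_0$, so that $X$ consists of the orbits staying above $Y_0$. We discard the countably many orbits that hit a critical point. By (a), $\Theta_n\to\infty$ on $X$.

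We first show that the set
$$X'=\{y\in X:r_n<1\text{ for all large }n\}$$
is null. Fix a constant $\Omega_0\ge2$. For $y\in X'$ and a large integer $L$, let $n$ be the last time with $\Theta_n<2^L$. Let $b$ be the number of blocks completed by time $n$, and let the last of them end at time $t$. By (a),
$$Y_0^{b/200}\le D_t<\Theta_t<2^L.$$
By (2) and (b), with a finite constant $C(y)$ accounting for early times,
$$2^L\le\Theta_{n+1}\le C(y)\,[C_0(1+\Omega_0)^3]^{b+1}\prod_{j\le n,\ \omega_j>\Omega_0}2\omega_j.$$
Take $Y_0$ so large that $Y_0^{1/400}\ge C_0(1+\Omega_0)^3$. Then
$$\liminf_{L\to\infty}\frac1L\sum_{j:\ \Theta_j<2^L,\ \omega_j>\Omega_0}\log_2(2\omega_j)\ge\frac12\qquad(y\in X').$$
By (9), the integral of this sum over $X\cap J$ is $\lesssim(L|J|+1)\ln\Omega_0/\Omega_0$. Fatou's lemma gives
$$|X'\cap J|\lesssim|J|\,\frac{\ln\Omega_0}{\Omega_0}.$$
Choose $\Omega_0$, depending only on $\mathcal A$, so that this yields $|X'\cap J|\le|J|/2$ for every $J$. The Lebesgue density theorem shows that $X'$ is null.

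Almost every $y\in X$ therefore has $r_n\ge1$ infinitely often. At such times, Lemma 1(i) of Appendix A gives neighborhoods of $y$ whose lengths tend to zero. They are mapped by $F^n$, with distortion at most $4$, onto intervals of length at least a fixed $\eta>0$ lying above $Y_0/2$.

Apply (7) with a fixed $l_*$. If $Y_0$ is large, at least half of each image lies in $G$. Since $F^{-1}G\subset G$, at least one eighth of each neighborhood lies in $G$. So $y$ is not a density point of $X\setminus G$, and $|X\setminus G|=0$. Taking preimages proves (i).

The measure estimate in (ii) follows from (7) with $2\pi l_*>Y_0$. By (i), Theorem 1 and (1), the positive part $S_n^+/n^2$ converges to $\gamma/2$ in $L^1(X)$.

For the negative part, $D_n\ge s_n$, so (c) gives
$$S_n^-\lesssim n+\ln\max(8C_0,\omega_0,\dots,\omega_n).$$
By (8), the integral of the logarithm over $X\cap Q_l$ is $O(\ln(n+2))$, uniformly in $l$. Summing with the weight $\pi\,dy/y^2$ gives $\int_XS_n^-\,dx=O(n)$. ∎

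### C. Generic parameters

The restriction on the parameter in Theorem 2 is necessary. Without conditioning, the predicted pair can also fail.

**Theorem 3.** *Fix a bounded initial density that is positive almost everywhere near the origin. For a dense set of $A$, we have $\langle S_n\rangle\le-(4/3)^n$ for all large $n$. For a residual set of $A$, this inequality holds for infinitely many $n$, and infinitely many attracting 2-cycles accumulate at the origin.*

*Proof.* Take any parameter interval and any large $k\equiv1\pmod4$. As $A$ crosses the interval, the critical value
$$v=F(c_k)=\frac{c_k}{1+A}+O(1/k)$$
sweeps more than a full period. When $\sin v=0$, we have $F(v)=v<c_k$. When $\sin v=-1$, we have $F(v)=c_k/(1-A^2)+O(1/k)>c_k$. So $F^2(c_k)=c_k$ at some intermediate parameter.

Thus, for each $\epsilon>0$, the parameters with a superstable 2-cycle in $(0,\epsilon)$ are dense. On a small neighborhood of its critical point, the distance of $x_{2j}$ from that point is $O(2^{-2^j})$. Hence $S_n\le O(n)-2^{n/2-1}\ln2$ there. Together with (1), this proves the first assertion.

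By (1) and Fatou's lemma, $\langle S_n\rangle$ is upper semicontinuous in $A$. For each $m$, the set of parameters with $\langle S_n\rangle<-(4/3)^n$ for some $n\ge m$ is therefore open and dense. Attracting cycles persist, so the parameters with an attracting 2-cycle in $(0,1/m)$ also contain an open dense set. Intersecting over $m$ completes the proof. ∎

## IV. CONCLUSION

We have derived the super-exponential instability of the ant-lion map from its deterministic dynamics. For almost every parameter, the uniform distribution hypothesis holds with exponentially small error on almost the whole basin of the origin, and the trapped ensemble has the Lyapunov pair $(n^2,\gamma/2)$. For topologically generic parameters, sinks near the origin drive the lower limit of the unconditioned exponent to $-\infty$.

Two questions remain for typical parameters, and both involve the dynamics away from the origin. We have not determined the unconditioned average. Nor have we excluded a positive measure of orbits with $\liminf x_n=0<\limsup x_n$.

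## APPENDIX A: DISTORTION AND CLOSE APPROACHES

For a critical point $c_k$, let $v_j=F^{j+1}(c_k)$. Quantities attached to $k$, such as $D_j$ and $d_j$, refer to the orbit of $v_0$. Put
$$w_j=\frac{dv_j}{dA},\qquad q_j=\frac{w_j}{(F^j)'(v_0)}.$$
Then
$$|q_0|\asymp k,\qquad q_{j+1}-q_j=\frac{\partial_AF(v_j)/v_j}{\phi(v_j)\,(F^j)'(v_0)}=O\Big(\frac1{D_jd_j}\Big).\tag{A1}$$
For $1\le\kappa\lesssim k^{1/4}$, call $(k,n)$ *$\kappa$-regular* at $A$ if
$$\sum_{j<n}\frac1{D_jd_j}\le\kappa k,\qquad |q_j|\ge\frac k\kappa,\qquad D_j\ge\frac1\kappa\qquad(j\le n).$$
Constants are chosen for a parameter interval slightly larger than $\mathcal A$, and $k$ is always large.

**Lemma 1.** *There is $\eta>0$ with the following properties.*

*(i) Fix $A$, and let $I$ be the interval of radius $\eta/\Theta_n$ about $y$. Across $I$, the quantities $D_j,\Theta_j$ $(j\le n)$ and $d_j$ $(j<n)$ stay within a factor $2$ of their central values. In particular, $F^j(I)$ contains no critical point for $j<n$.*

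*(ii) Let $(k,n)$ be $\kappa$-regular at $A_0$, and let $I$ be the parameter interval of radius $\eta/(\kappa^3k\Theta_n)$ about $A_0$. The same bounds hold across $I$, and they also hold for $q_j$ $(j\le n)$. In particular, $(k,n)$ is $4\kappa$-regular on $I$.*

*Proof.* Write $\Delta$ for the change from the center. In both cases we work on the maximal subinterval where the bounds for $D_j$ and $d_j$ hold, and we improve those bounds strictly. By continuity, that subinterval is all of $I$.

In (i), $|\Delta y_j|\le2D_j|\Delta y|$, so $\sum_{j<n}|\Delta y_j|/d_j\le2\eta$. Since $\phi$ is bounded and Lipschitz, $d_j$, $D_j$ and $\Theta_j$ have relative changes $O(\eta)$.

In (ii), (A1) gives $|q_j|\lesssim\kappa k$. Hence $|\Delta v_j|+|\Delta A|\lesssim\kappa kD_j|\Delta A|$, and
$$\sum_{j<n}\frac{|\Delta v_j|+|\Delta A|}{d_j}\lesssim\eta\kappa^{-2}.$$
So $d_j$, $D_j$ and $\Theta_j$ have relative changes $O(\eta\kappa^{-2})$. Each increment in (A1) changes by $O(\eta\kappa^{-2}/(D_jd_j))$, and $q_0$ changes by $O(k|\Delta A|)$. Thus $|\Delta q_j|\lesssim\eta k/\kappa$, which suffices for small $\eta$. ∎

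The next lemma covers both settings. In setting (i), put $\kappa=1$.

**Lemma 2.** *Let $E$ be a measurable set of centers as in Lemma 1, with fixed $n$, $k$ and $\kappa$, whose orbit points at time $n$ are at least $Y_*$. Let $E^+$ be the union of their intervals $I$. For $t\ge1$,*
$$|E\cap\{\omega_n\ge t\}|\lesssim\kappa^4|E^+|/t.\tag{A2}$$
*Suppose also that such sets $E_n$ are given for all $n$, with $2^i\le\Theta_n<2^{i+1}$ and $\omega_n\ge t$ on $E_n$. Then*
$$\sum_n|E_n|\lesssim\frac{\kappa^4}t\,\Big|\bigcup_nE_n^+\Big|.\tag{A3}$$

*Proof.* On one interval $I$, the orbit point at time $n$ moves monotonically, with bounded distortion, through a length $\ell$ satisfying
$$\kappa^{-4}r_n\lesssim\ell\lesssim r_n.$$
It stays above $Y_*/2$, because (2) bounds $r_n$ by a constant times its height and $\eta$ is small. In setting (ii) its speed is $|w_n|\gtrsim k/\kappa^2$, much greater than that of the critical points.

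If $\omega_n\ge t$, the point is within $O(\min(r_n,1)/t)$ of one of $O(1+\ell)$ critical points. The proportion of $I$ where this happens is
$$\lesssim\frac{(1+\ell)\min(r_n,1)}{t\ell}\lesssim\frac{\kappa^4}t.$$
Every compact subset of $E$ has a finite subcover by these intervals with multiplicity at most two. This proves (A2).

At a center in $E_n$ we have $d_n\le r_n$, so $d_n\lesssim r_n$ throughout its interval. By (2), on $E_n^+$ we have $\Theta_{n+1}\ge(1+1/C)\Theta_n$ and $\Theta_n\asymp2^i$. Each point therefore belongs to only $O(1)$ of the sets $E_n^+$. Summing (A2) proves (A3). ∎

Setting (i) gives (8) and (9).

## APPENDIX B: TYPICAL PARAMETERS

Put $\theta=1/(10N)$.

**Lemma 3.** *Almost every $A\in\mathcal A$ has the following properties.*

*(P1) For every sufficiently large $y$, one of $d_0,d_1,d_2$ exceeds $y^{-0.9}$.*

*(P2) For each fixed $n$ and $\epsilon>0$, and all large $k$, the pair $(k,n)$ is $k^\epsilon$-regular and $s_n\ge k^{-1-\epsilon}$.*

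*(P3) For all large $k$ and all $n$: if $(k,n)$ is $k^{1/4}$-regular, $v_n\ge Y_*$ and $\Theta_n\ge k^{3/\theta}$, then $\omega_n\le\Theta_n^\theta$.*

*Proof of (P1).* Suppose $d_0,d_1,d_2\le y^{-0.9}$. Then $y_j=k_j\pi/2+O(y^{-0.9})$ with odd $k_j\asymp y$, and $\sin y_j=e_j+O(y^{-1.8})$ with $e_j=\pm1$. The relation $y_j=(1+A\sin y_j)y_{j+1}$ gives
$$1+e_jA=k_j/k_{j+1}+O(y^{-1.8}),\qquad j=0,1.$$
Eliminating $A$, we find
$$k_0k_2-k_1^2=O(y^{0.2})\quad\text{if }e_0=e_1,$$
$$(2k_1-k_0)k_2-k_1^2=O(y^{0.2})\quad\text{if }e_0\ne e_1.$$
In either case, $k_2$ divides one of $O(k_1^{0.2})$ positive integers near $k_1^2$. An integer $m$ has $m^{o(1)}$ divisors, so for given $k_1$ there are at most $k_1^{0.2+o(1)}$ choices of $k_2$. Each confines $A$ to a set of measure $O(k_1^{-1.8})$. Since $\sum k_1^{-1.6+o(1)}<\infty$, Borel–Cantelli proves (P1).

*Proof of (P3).* By (A3), the measure of the parameters violating (P3) for a given $k$ is
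$$\lesssim k\sum_{i:\ 2^{i+1}>k^{3/\theta}}2^{-i\theta}\lesssim k^{-2}.$$
This is summable.

*Proof of (P2).* We first make two further exclusions, for fixed $n$ and small rational $\epsilon>0$.

Let $\Pi_n=\prod_{j\le n}(1+\omega_j)$. Consider the parameters at which $(k,n)$ is $\kappa$-regular and $1+\omega_j\ge t_j$ for all $j\le n$. On the enlargement of this set in Lemma 2, the pair $(k,n-1)$ is $4\kappa$-regular and $1+\omega_j\ge t_j/8$ for $j<n$. Induction using (A2) bounds its measure by $C_n\kappa^{4(n+1)}/\prod_jt_j$.

Take $\kappa=k^\epsilon$, and sum over dyadic $t_j\in[1,k^2]$ with $\prod t_j\gtrsim k^{1+(4n+5)\epsilon}$. The total is $O(k^{-1-\epsilon}\ln^{n+1}k)$. Hence, for almost every $A$ and all large $k$,
$$(k,n)\text{ is }k^\epsilon\text{-regular}\quad\Longrightarrow\quad\Pi_n\le k^{1+(4n+5)\epsilon}.\tag{B1}$$

Next suppose $|q_1|<k^{1-\epsilon}$. By (A1), $d_0\le C/k$, and so $|w_1|\lesssim k^{1-\epsilon}$. The parameters with $d_0\le C/k$ are covered by $O(k)$ intervals on which $d_0\lesssim1/k$. On each of them,
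$$\frac{dw_1}{dA}=F''(v_0)w_0^2+O(k^2)$$
has size $\asymp k^3$. The exceptional set thus has measure $O(k^{-1-\epsilon})$. For almost every $A$ and all large $k$,
$$|q_1|\ge k^{1-\epsilon}.\tag{B2}$$

Fix $A$ satisfying (P1), (B1) and (B2). Write $a\succeq b$ for $a\ge k^{-o(1)}b$ as $k\to\infty$. We argue by induction on $n$. Suppose $(k,n)$ is $k^{o(1)}$-regular, which is true for $n=0$. By (B1), $1/\Pi_n\succeq1/k$.

We claim that $s_j\succeq1/\Pi_j$ for $j\le n$. This holds for $j=0$ because $r_0=1$. If it holds for some $j<n$, then (2) and (3) give
$$r_{j+1}\ge v_js_j^2\succeq s_j,$$
and (3) gives the claim for $j+1$. Therefore $d_j\ge s_j\succeq1/k$ for $j\le n$.

Each factor $v_jd_j$ with $j\le n$ is now $\succeq1$. Thus $D_j\succeq1$ for $j\le n+1$, and $\sum_{j\le n}1/(D_jd_j)\le k^{1+o(1)}$.

It remains to bound $q_{n+1}$. For $n=0$ this is (B2). For $n\ge1$, apply (P1) at $y=c_k$ to get $\max(d_0,d_1)\gtrsim k^{-0.9}$. Hence $D_j\succeq k^{0.1}$ for $2\le j\le n+1$, and
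$$|q_{n+1}-q_1|\lesssim\sum_{j=1}^n\frac k{D_{j+1}}\le k^{0.9+o(1)}.$$
By (B2), $|q_{n+1}|\succeq k$. This closes the induction. ∎

By (P1) and (P2), $D_{3m}\succeq k^{m/10}$ for each fixed $m$. Since $\Theta_{j+1}\gtrsim D_j$, we can fix $K$ such that
$$\Theta_K\ge k^{3/\theta}\qquad\text{for all large }k.\tag{B3}$$

## APPENDIX C: RECOVERY AFTER A CLOSE APPROACH

Fix $A$ as in Lemma 3, and let $Y_0$ be a large critical point. All requirements on $Y_0$ below are independent of $n$. We prove the following statement by induction on $n$.

**H($n$).** *Suppose $c_k\ge Y_0$ and $v_0,\dots,v_{n-1}>Y_0$. Then $s_n\ge k^{-1.001}$ if $n<K$, and $s_n\ge\Theta_{n+1}^{-1/10}$ if $n\ge K$.*

In Lemmas 4 and 5, assume H($j$) for all $j<n$. Consider an orbit whose points $y_0,\dots,y_{n-1}$ are noncritical and exceed $Y_0$.

**Lemma 4.** *The times $0,\dots,n-1$ split into blocks $[t,t')$, the last possibly incomplete. The free times of a block form an initial segment $[t,e)$ of length one to three. There is $C_0\ge1$, depending only on $\mathcal A$, such that*
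$$\Theta_j\le C_0\Theta_e,\qquad D_j\ge d_{e-1}D_e\qquad(e<j\le\min(t',n)).\tag{C1}$$
*For a complete block, with $\tilde d=\min_{t\le j<e}d_j$,*
$$D_{t'}/D_t\ge\max(Y_0,1/\tilde d)^{1/200}.\tag{C2}$$

*Proof.* We first describe a *stretch*. Suppose $u=y_a$ has $d=d(u)=u^{-b}$ with $b\ge1.005$. Let $c_k\ge Y_0$ be the nearest critical point, and put
$$\delta=|F(u)-v_0|\asymp ud^2.$$
Let $p\ge0$ be the largest index with $\delta\,\Theta_p(v_0)\le\eta$, allowing $p=\infty$. The stretch consists of the times $a,\dots,a+p$. Only its first time is free.

Take $j\le p$ with $a+1+j\le n$. By Lemma 1(i),
$$D_j(Fu)\asymp D_j(v_0),\qquad\Theta_j(Fu)\lesssim1/\delta.$$
For $i<j$, no critical point separates $v_i$ from $y_{a+1+i}$. Since $Y_0$ is itself critical, $v_0,\dots,v_{j-1}>Y_0$. So H($j$) applies and gives
$$D_j(v_0)\gtrsim\min\big(u^{-1.001}\Theta_{j+1}(v_0),\ \Theta_{j+1}(v_0)^{0.9}\big).\tag{C3}$$
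In particular $D_j(Fu)\gtrsim u^{-1.001}$, so $D_j(Fu)\ge d$ for large $Y_0$. Also,
$$\Theta_{a+1+j}\le\Theta_{a+1}+D_aud\,\Theta_j(Fu)\lesssim\Theta_{a+1}+D_a/d\lesssim\Theta_{a+1}.$$
These two bounds will give (C1).

If the stretch is complete, use (C3) at $j=p$, where $\Theta_{p+1}(v_0)>\eta/\delta$. The derivative over the stretch is
$$D_{p+1}(u)\asymp ud\,D_p(v_0)\gtrsim d^{-1}\min(u^{-1.001},\delta^{0.1})\gtrsim u^{\min(b-1.001,\ 0.8b)}.$$

We now define the block starting at $t$. Write $d_{t+i}=y_t^{-b_i}$. In the table, a complete block multiplies $D$ by $\gtrsim y_t^g$, and times outside stretches are free.

| Case | Block | $g$ |
|---|---|---|
| $b_0\le0.99$ | $t$ | $0.01$ |
| $b_0\ge1.01$ | stretch from $t$ | $0.008\,b_0$ |
| $0.99<b_0<1.01$, $b_1\ge1.02$ | $t$, then stretch from $t+1$ | $0.008\,b_1$ |
| $0.99<b_0<1.01$, $b_1<0.9$ | $t,\ t+1$ | $0.09$ |
| $0.99<b_0<1.01$, $0.9\le b_1<1.02$ | $t,\ t+1,\ t+2$ | $0.07$ |

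The last row uses $b_2<0.9$, which follows from (P1). In every row the gain is $\gtrsim\max(y_t,1/\tilde d)^{0.008}$. This implies (C2) for large $Y_0$. ∎

**Lemma 5.** *If $\Omega\ge8C_0$ and $\omega_j\le\Omega$ for all $j\le n$, then $s_n\ge\Omega^{-N}$.*

*Proof.* Put $\rho_j=\min(r_j,1)/\Omega^2$. Equations (2) and (3) give
$$d_j\ge s_j\ge\rho_j,\qquad\rho_{j+1}\ge\rho_j^2.$$
Let $a$ be a free time of a block $[t,t')$. There are at most three free times, so $d_{e-1}\ge\rho_a^4$ and $\rho_j\ge\rho_a^8$ for $a\le j\le e$, as long as these times do not exceed $n$. For later times in the block, (C1) gives $r_j\ge r_ed_{e-1}/C_0$. Since $1/C_0\ge\rho_a$, we obtain
$$\rho_j\ge\rho_a^{13}\qquad(a\le j\le\min(t',n)).\tag{C4}$$

We claim that $\rho_t\ge\Omega^{-13\cdot802}$ at the start of every block. This holds at $t=0$. Consider a complete block $[t,t')$. If $r_a\ge\Omega^{-800}$ at one of its free times, (C4) gives the claim at $t'$.

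Otherwise $r_j/d_j=\omega_j$ at all its free times, and
$$\frac{\Theta_{t'}}{\Theta_t}\le C_0\prod_{t\le j<e}(1+\omega_j).$$
If all these $\omega_j$ are at most $1$, the right side is at most $8C_0\le Y_0^{1/200}$. If one exceeds $1$, then $\tilde d<\Omega^{-800}$, and the right side is at most $\Omega^4\le\tilde d^{-1/200}$. In both cases (C2) gives $r_{t'}\ge r_t$, which proves the claim.

Applying (C4) in the last block gives $s_n\ge\rho_n\ge\Omega^{-169\cdot802}\ge\Omega^{-N}$. ∎

*Proof of H($n$).* For $n<K$, the statement follows from (P2). Let $n\ge K$, assume H($j$) for $j<n$, and take $c_k$ as in the statement. For $K\le j<n$,
$$D_j\ge\Theta_{j+1}^{0.9},\qquad d_j\ge\Theta_{j+1}^{-0.1}.$$
Hence $D_{j+1}\ge1$, and
$$\sum_{K\le j<n}\frac1{D_jd_j}=\sum_{K\le j<n}\frac{\Theta_{j+1}-\Theta_j}{D_j^2}\le\int_1^\infty z^{-1.8}\,dz<2.$$
By (P2), the pair $(k,K)$ is $k^{1/5}$-regular. The last bound and (A1) then show that $(k,j)$ is $k^{1/4}$-regular for every $j\le n$.

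Put $\Omega=\Theta_n^\theta$, so that $\Omega\ge k^3$ by (B3). For $K\le j\le n$, (P3) gives $\omega_j\le\Omega$. For $j<K$, we have $\omega_j\le1/s_j\le k^2\le\Omega$. Lemma 5, applied to the orbit of $v_0$, gives
$$s_n\ge\Theta_n^{-N\theta}\ge\Theta_{n+1}^{-1/10}.$$
This completes the induction. ∎

*Proof of the Proposition.* Lemmas 4 and 5 now hold for every $n$, and the blocks do not depend on $n$. Along an orbit staying above $Y_0$, every stretch is finite: by (C3), the increments of $\Theta_j(v_0)$ are $\gtrsim u^{-1.001}$. Properties (a), (b) and (c) follow from (C2), (C1) and Lemma 5, respectively. ∎
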